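\documentclass[preprint,12pt,authoryear]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\renewcommand{\P}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\mathrm{val}}
\newcommand{\tin}{\mathrm{in}}
\newcommand{\tout}{\mathrm{out}}
\newcommand{\PSPACE}{\mathbf{PSPACE}}
\newcommand{\op}[1]{\mathsf{#1}}

\begin{document}
\begin{frontmatter}

\title{The Approximability of Probabilistic Automata of Bounded Ambiguity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The value of a probabilistic automaton is the supremum of the probabilities with which it accepts a word.
Fijalkow, Riveros and Worrell gave an approximation scheme for the value when the ambiguity is fixed, and showed that for finitely ambiguous automata with $n$ states a factor $n^{1/2-\eps}$ is $\mathbf{NP}$-hard.

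We show that the best polynomial-time ratio for finitely ambiguous automata is $2^{\Theta(n)}$, even over two letters, unless $\mathbf{P}=\PSPACE$.
Over arbitrary alphabets the ratio $(2-\eps)^n$ is $\PSPACE$-hard, while $(4+\eps)^n$ is achievable.
If almost all states lie in strongly connected components of bounded size, as they do in our hard instances, we achieve $(2+\eps)^n$, so there the threshold is exactly $2$.

The algorithms rest on an approximation scheme for polynomially ambiguous automata of bounded width, a class that contains those of fixed ambiguity.
The exponent of its running time is optimal up to a constant factor under the Exponential Time Hypothesis.
\end{abstract}

\end{frontmatter}

\section{Introduction}

\emph{Probabilistic automata}, due to \citet{Rabin63}, are finite automata whose transitions carry probabilities.
Every word is accepted with some probability, and the supremum of these probabilities is the \emph{value} of the automaton.
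In general one cannot decide whether the value exceeds a given threshold \citep{Paz71}, and one cannot even approximate it \citep{CL89}.

Algorithms become possible once we bound the \emph{ambiguity}, that is, the number of accepting runs over a word.
\citet{FRW22} studied this restriction and proved two results about approximation.
For each fixed $k$, the value of $k$-ambiguous automata has a fully polynomial-time approximation scheme (their Theorem~8).
For finitely ambiguous automata with $n$ states, approximation within $O(n^{1/2-\eps})$ is $\mathbf{NP}$-hard (their Theorem~3, adapted from \citealp{LP02}).
\citet{DJLMPW21} and \citet{CSV18} showed that approximations remain computable under polynomial ambiguity.
Recently \citet{KMRW26} proved that finite ambiguity is always at most $2^{O(n)}$, and can be as large as $\Omega((1+\sqrt2)^n)$.
Their upper bound implies that the most likely single run approximates the value within $2^{O(n)}$.

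In this paper we ask for the best ratio achievable in polynomial time.
Concatenating copies of a hard instance raises the lower bound to $2^{n^{1-\eps}}$, but it cannot reach $2^{\Omega(n)}$, because each copy is large and contributes only a small factor.
Our main results are the following.
For finitely ambiguous automata and every $\eps>0$, approximating the value is:
\begin{itemize}
\item $\PSPACE$-hard within $(2-\eps)^n$, and $\PSPACE$-hard within $2^{cn}$ over a two-letter alphabet, for a constant $c>0$ (Theorems~\ref{thm:hard} and~\ref{thm:binary});
\item possible in polynomial time within $(4+\eps)^n$ (Theorem~\ref{thm:ratio});
\item possible in polynomial time within $(2+\eps)^n$ if all but $n/\log n$ states lie in strongly connected components of bounded size (Theorem~\ref{thm:ratio}).
\end{itemize}
The hardness of $(2-\eps)^n$ already holds for the class in the last item, so for that class the base $2$ is exact.
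For all finitely ambiguous automata we only place the base between $2$ and $4$.

We also extend the approximation scheme.
An automaton has \emph{width} $k$ if its accepting runs over a word never occupy more than $k$ states at once.
Every $k$-ambiguous automaton has width $k$, but width $2$ already allows unbounded ambiguity.
We show:
\begin{itemize}
\item the value of a polynomially ambiguous automaton $\P$ of width $k$ can be computed with relative error $\eps$ in time $(|\P|/\eps)^{O(k)}$;
\item the value of a $k$-ambiguous automaton can be approximated within $k/j$ in time $(j|\P|)^{O(j)}$, and under the Exponential Time Hypothesis the exponent cannot be made $o(j)$.
\end{itemize}

The lower bounds use an automaton that releases exponentially many runs one after another, in the manner of a binary counter.
Each released run checks a computation, while the runs released earlier hold an error-correcting encoding of the current configuration.
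For the upper bounds we partition the accepting runs over any word into few sets of constant width, and then search for the best set of constant width.
The partition refines the recursion of \citet{KMRW26}.
The main new point is to pay only one bit for each state of a small component.

\section{Preliminaries}

We write $[a,b]$ for $\{a,\dots,b\}$, and logarithms are in base $2$.

A \emph{probabilistic automaton} over $\Sigma$ is a tuple $\P=(Q,q_{in},\Delta,F)$, where each $\Delta(q,a)$ is a rational subdistribution on $Q$.
We let $n=|Q|$ and write $|\P|$ for the size of $\P$ in bits.
The alphabet is part of the input.
We put $M_a(q,q')=\Delta(q,a)(q')$, extend this multiplicatively to words, and write $q\xrightarrow{z}q'$ if $M_z(q,q')>0$.

A word $w=a_1\cdots a_\ell$ has \emph{positions} $0,\dots,\ell$, and its $i$-th \emph{step} leads from position $i-1$ to position $i$.
A \emph{node} is a pair of a position and a state.
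There is an \emph{edge} from $(i-1,q)$ to $(i,q')$, with probability $M_{a_i}(q,q')$, whenever this number is positive.
The probability $\P(\rho)$ of a path $\rho$ is the product over its edges.
An \emph{accepting run} is a path from $(0,q_{in})$ to a node $(\ell,q)$ with $q\in F$, and $\P(w)$ is the total probability of these runs.

\medskip\noindent\textbf{Ambiguity.}
An automaton is \emph{$k$-ambiguous} if no word has more than $k$ accepting runs, and \emph{finitely ambiguous} if this holds for some $k$.
It is \emph{polynomially ambiguous} if the number of accepting runs is bounded by a polynomial in the length of the word.
A \emph{component} is a strongly connected component of the transition graph.

In Sections~\ref{sec:narrow} and~\ref{sec:algo} we assume that every state occurs in some accepting run.
This is achieved by deleting whole components.
We then use the following fact from \citet{WS91}.
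\begin{quote}
(U) In a polynomially ambiguous automaton, at most one path over a given word joins two given states of the same component.
\end{quote}

\medskip\noindent\textbf{Value and width.}
The \emph{value} is $\val(\P)=\sup_w\P(w)$.
An \emph{$r$-approximation} is a number $v$ with $\val(\P)/r\le v\le\val(\P)$.
\citet{FRW22} state their lower bound for two-sided error; a factor $r$ in that sense amounts to $r^2$ in ours.

A set of accepting runs over one word has \emph{width $k$} if at every position its members occupy at most $k$ states.
We let $\val_k(\P)$ be the supremum of the total probability of such a set, over all words.
Thus $\val_k(\P)\le\val(\P)$, with equality if $\P$ has width $k$.

\section{Hardness of Approximating the Value}

In this section we prove three lower bounds.
They all start from the same construction on deterministic automata.

\subsection{Tests}

A \emph{test} consists of partial deterministic automata over an alphabet $\Gamma$: a \emph{controller} $\C$ and \emph{monitors} $\A_1,\dots,\A_m$.
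A word \emph{passes} a monitor if the monitor can read it to the end.
The \emph{score} of the test is the largest number of monitors passed by a word accepted by $\C$, or $0$ if there is no such word.

Let $\F$ be a finite field, and let $\varphi_j(x)=\sum_i\varphi_{j,i}x_i$, for $j\in[1,m]$, be linear forms on $\F^d$.
Assume that at most $D$ of them vanish at any non-zero vector.
For instance, the Reed--Solomon forms $\sum_i\xi^{i-1}x_i$, for $m$ distinct elements $\xi$, have $D=d-1$.

We write a pair $(x,y)$ of vectors as the \emph{round} $(1,x_1,y_1)\cdots(d,x_d,y_d)\,\#$.
A sequence of rounds $(x^1,y^1)\cdots(x^T,y^T)$ is \emph{consistent} if $x^1=0$ and $x^{t+1}=y^t$ for all $t<T$.
The state of the monitor $\A_j$ is a pair of registers $(r,r')\in\F^2$, initially $(0,0)$.
The letter $(i,a,a')$ adds $(-\varphi_{j,i}a,\ \varphi_{j,i}a')$ to the registers.
The letter $\#$ leads from $(0,r')$ to $(r',0)$, and has no transition if $r\ne0$.

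\begin{lemma}\label{lem:test}
Suppose that $\C$ accepts only sequences of rounds.
The score is $m$ if $\C$ accepts a consistent sequence, and at most $D$ otherwise.
\end{lemma}
\begin{proof}
Put $y^0=0$.
If $\A_j$ reaches the $t$-th letter $\#$, its first register then holds $\varphi_j(y^{t-1}-x^t)$.
Hence a consistent sequence passes every monitor.
If $y^{t-1}\neq x^t$ for some $t$, at most $D$ monitors get past that letter.
\end{proof}

Fix a deterministic polynomial-space Turing machine for a $\PSPACE$-complete language.
On a given input, its configurations are words of some polynomial length $d$ over a fixed alphabet, which we embed in $\F$.
We may assume that $d$ is large.
The \emph{machine controller} checks that the first round is $(0,y)$ with $y$ the initial configuration, and that every later round is a step of the machine.
After the first round whose second vector is an accepting configuration, it stops in its unique final state.
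All these conditions are local, so it has polynomially many states.
It accepts a consistent sequence if and only if the machine accepts the input.

\subsection{Hardness Below Base Two}

\begin{theorem}\label{thm:hard}
For every $\eps\in(0,1)$ it is $\PSPACE$-hard to distinguish finitely ambiguous automata of value $1$ from those of value less than $(2-\eps)^{-n}$.
This holds even if at most $n/\log n$ states lie in components with more than one state.
\end{theorem}
\begin{proof}
Take the machine controller $\C$ and $m=d^2$ Reed--Solomon monitors over a prime field of size between $m$ and $2m$.
Let $g$ be the total number of states of this test, and let $N=gm$.

The automaton $\P$ consists of the states of the test and of \emph{emitters} $e_1,\dots,e_N$, so $n=N+g$.
We say that the index $i$ belongs to \emph{group} $\lceil i/g\rceil$.
The initial state is $e_1$.
The accepting states are the final state of $\C$ and all states of the monitors.
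On letters of $\Gamma$ the emitters loop and the other states move as in the test.
For each $i\in[1,N]$ there is a new letter $c_i$, which acts as follows.
\begin{itemize}
\item The emitter $e_l$ loops if $l<i$, and has no transition if $l>i$.
\item The emitter $e_i$ moves to $e_l$ with probability $2^{-(l-i)}$, for each $l>i$, and to the initial state of $\C$ with probability $2^{-(N-i)}$.
\item Let $j$ be the group of $i$.
The final state of $\C$ moves to the initial state of $\A_j$, and every state of $\A_{j'}$ moves to the initial state of $\A_{\min(j,j')}$.
The other states of $\C$ have no transition.
\end{itemize}
Transitions whose probability is not mentioned have probability $1$.
Over a given word, an accepting run is determined by the set of emitters it visits, and it has probability $2^{-(N-1)}$.
So $\P$ is $2^{N-1}$-ambiguous.
Each emitter is a component by itself, and the remaining $g\le n/d^2$ states number at most $n/\log n$.

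Suppose that the machine accepts, and let $u$ be a word accepted by $\C$ that passes all monitors.
Define $h_i=c_i\,u\,h_Nh_{N-1}\cdots h_{i+1}$ for $i=N,\dots,1$.
We claim that if all the probability mass lies on $e_1,\dots,e_i$ and on accepting states, then reading $h_i$ loses nothing and leaves all the mass on $e_1,\dots,e_{i-1}$ and on accepting states.
Indeed, $c_iu$ loses nothing and empties $e_i$.
By induction $h_N,\dots,h_{i+1}$ then empty $e_N,\dots,e_{i+1}$ without loss, and none of their letters refills $e_i$.
Hence $\P(h_1)=1$.

Suppose now that the machine rejects, and fix a word.
When an accepting run $\rho'$ enters $\C$, all runs in the monitors are in initial states.
The maximal factor over $\Gamma$ that follows is accepted by $\C$, since $\rho'$ is accepting.
By Lemma~\ref{lem:test}, at that moment fewer than $d$ monitors contain an accepting run.

Let $Z(\rho')$ be the set of indices $i$ such that $\rho'$ visits $e_i$, and some accepting run $\rho$ visits the same emitters below $i$ but avoids $e_i$.
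Consider such $i$ and $\rho$.
The two runs separate at a step where $\rho'$ enters $e_i$ and $\rho$ jumps beyond it.
From then until $\rho'$ enters $\C$, every letter $c_l$ has $l\ge i$, and one of them is $c_i$.
To survive that $c_i$, the run $\rho$ must have entered $\C$ before it.
Therefore, when $\rho'$ enters $\C$, the run $\rho$ is in the monitor of the group of $i$.
It follows that $Z(\rho')$ meets fewer than $d$ groups.

Distinct accepting runs have distinct sets $Z$, because the first index at which they differ lies in exactly one of the two sets.
So there are at most $2^m2^{gd}$ accepting runs, and
\[
\val(\P)\le 2^{1-N+m+gd}\le 2^{-n+4n/d}.
\]
For large $d$ this is less than $(2-\eps)^{-n}$.
\end{proof}

\subsection{Hardness over Two Letters}

The construction above has one letter per emitter.
To work with a fixed alphabet we keep the counter in a stack that can be shifted.

\begin{theorem}\label{thm:binary}
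There is $c>0$ such that it is $\PSPACE$-hard to distinguish finitely ambiguous automata over two letters of value at least $1/2$ from those of value at most $2^{-cn}$.
\end{theorem}
\begin{proof}
A fixed alphabet can be encoded by binary words of equal length at the cost of a constant factor in $n$, so any fixed alphabet will do.

We use the code of \citet{AGHP92}.
Let $\F$ be a fixed prime field of size $q\ge100$, large enough to encode configurations.
Let $\mathbb{E}$ be its smallest extension with at least $qd$ elements.
Take the $m=|\mathbb{E}|^2$ forms $\psi(\sum_i\xi^{i-1}x_i)$, where $\xi\in\mathbb{E}$ and $\psi:\mathbb{E}\to\F$ is linear.
At a non-zero vector, a fraction at most $d/|\mathbb{E}|+1/q\le1/50$ of them vanish.

In the words accepted by the machine controller, replace each letter $(i,a,a')$ by
\[
\Big(\prod_{j=1}^m \op{down}\cdot\op{add}(-\varphi_{j,i}a,\ \varphi_{j,i}a')\Big)\cdot\op{up}^m .
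\]
For fixed $i$, distinct letters get distinct words of equal length.
So the resulting language has a deterministic automaton $\C'$ of polynomial size, with a unique final state $R$.
Let $N$ be the least multiple of $m$ that is at least the number of states of $\C'$, and put $H=N+m$.

The automaton $\P$ has the states of $\C'$, \emph{source} states $s_0,\dots,s_H$, and \emph{cell} states $(i,r,r')$ with $i\in[1,H]$ and $r,r'\in\F$.
Thus $n=O(N)$.
The initial state is $s_N$, and the accepting states are $R$ and the cell states.
Source and cell states loop unless stated otherwise, and moves to an index out of range do not exist.
\begin{itemize}
\item $\op{down}$ increases the index of every source and cell state by one, and $\op{up}$ decreases it by one.
\item $\op{add}(a,a')$ adds $(a,a')$ to the registers of the cells whose index is divisible by $m$.
The letter $\#$ acts on the registers of every cell as in a monitor.
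\item $\op{emit}$ resets all registers to $(0,0)$.
From $s_N$ it leads to the initial state of $\C'$ with probability $2^{-N}$ and loops otherwise.
It has no transition from the other source states.
\item $\op{pop}$ acts like $\op{up}$, and also sends cell $1$ and $R$ to $R$.
\item $\op{store}$ sends $R$ to $(1,0,0)$, and has no transition from cell $1$.
\end{itemize}
The state $R$ has no further transitions, and the other states of $\C'$ have only those of $\C'$.
While a word of $\C'$ is read after $\op{emit}$, a run starting in cell $i$ simulates the monitor $\A_j$ with $j\equiv-i\pmod m$.
It stays within range if $i\le N$.

Suppose that the machine accepts, and let $u$ be the translation of its computation.
Define
\[
W_0=\op{emit}\cdot u,\qquad W_{l+1}=W_l\cdot\op{store}\cdot\op{down}^l\cdot W_l\cdot\op{pop}.
\]
Assume that all the mass is on $s_N$ and on cells $l+1,\dots,N$.
By induction on $l$, reading $W_l$ loses nothing, lowers these indices by $l$, and leaves all newly emitted mass on $R$.
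As $W_N$ contains $2^N$ letters $\op{emit}$, we get $\P(W_N)=1-(1-2^{-N})^{2^N}\ge1/2$.

Now fix any word.
An accepting run has probability at most $2^{-N}$ and is determined by the step at which it leaves the source.
Let $\tau_1<\dots<\tau_K$ be these steps, and let $Z_t$ be the set of cells occupied by accepting runs just after step $\tau_t$.

Between $\tau_1$ and $\tau_K$ the source is in a well-defined state $s_h$.
Give cell $i$ the weight $2^{i-h}$ and $R$ the weight $2^{1-h}$, and add up the weights of those that are occupied by accepting runs.
No letter decreases this sum.
For $\op{pop}$ this is because the new weight of $R$ is the sum of the old weights of $R$ and cell $1$.
For $\op{store}$ it is because cell $1$ holds no accepting run beforehand.
The sum strictly increases when a run arrives at $R$ from inside $\C'$, which happens between any two steps $\tau_t$.
Since $h=N$ at each $\tau_t$, the sets $Z_t$ are distinct.
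Hence $K\le2^H$, and $\P$ is finitely ambiguous.

If the machine rejects, Lemma~\ref{lem:test} shows that each $Z_t$ meets at most $m/50$ residue classes modulo $m$, so $|Z_t|\le H/50$.
The entropy bound on binomial sums gives $K\le2^{0.15H}\le2^{0.3N}$.
So $\val(\P)\le2^{-0.7N}$.
\end{proof}

\subsection{Hardness for Fixed Ambiguity}

Under the Exponential Time Hypothesis (ETH), no algorithm decides whether a graph with vertex set $V$ has a clique of size $j$ in time $f(j)|V|^{o(j)}$, for any computable $f$ \citep{CHKX06}.

\begin{theorem}\label{thm:eth}
Assume ETH, and let $k=k(j)\ge j$ and $f$ be computable functions.
No algorithm, given $j$ and a $k$-ambiguous automaton $\P$, computes a $(k/j)$-approximation of the value in time $f(j)|\P|^{o(j)}$.
\end{theorem}
\begin{proof}
Embed $V$ in a prime field of size $O(|V|+k)$ with at least $k$ elements.
Take $d=j$ and $k$ Reed--Solomon monitors.
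The controller accepts a round $(0,y)$ with $y\in V^j$, followed by $j-1$ rounds of the form $(x,x)$.
In the $t$-th of these it checks that $x_t$ is adjacent to $x_{t+1},\dots,x_j$.
It accepts a consistent sequence if and only if the graph has a clique of size $j$.

On a fresh first letter, let $\P$ choose $i\in[1,k]$ uniformly, and then run the product of $\C$ and $\A_i$.
This automaton is $k$-ambiguous and has size $(k|V|)^{O(1)}$.
By Lemma~\ref{lem:test} its value is $1$ if there is a clique, and at most $(j-1)/k$ otherwise.
A $(k/j)$-approximation separates the two cases.
\end{proof}

\section{Narrow Sets of Runs in Finitely Ambiguous Automata}\label{sec:narrow}

In this section we prove the combinatorial statement behind our upper bounds.

\begin{theorem}\label{thm:narrow}
Let $1\le b\le t$ and $t\ge2$.
Let $\P$ be finitely ambiguous with $n$ states, of which $n_b$ lie in components with more than $b$ states.
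The accepting runs over any word can be partitioned into at most
\[
2^{\,n+\min(n,\,2tn_b)+O(n(b+\log t)/t)}
\]
sets of width $2t$.
\end{theorem}

From \citet{KMRW26} we take the outline of the recursion.
They attach an interval to each run, fix the sets of reachable states at the two ends, pierce the intervals, and obtain a Catalan recurrence.
We apply it to blocks of components and count only the moves between blocks.
We also add a choice of dyadic windows, which avoids paying twice for a state in a small component.

\subsection{Blocks and Patterns}

We may assume $n\ge t$.
Order the components topologically and pack them into consecutive \emph{blocks} $B_1,\dots,B_R$ as follows.
A component with more than $t$ states is a block by itself.
The others are packed greedily, and a block is closed once it has more than $t$ states or the next component has.
Then $R\le 2n/t+1$, and each block is a single component or has at most $2t$ states.

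A block is \emph{fine} if all its components have at most $b$ states, and \emph{coarse} otherwise.
Fine blocks have at most $2t$ states, and coarse blocks have at most $\min(n,2tn_b)$ states in total.

Fix a word.
The \emph{pattern} of a path is the set of its edges that join two different blocks.
Accepting runs with the same pattern and the same last state are in the same block at every position.
By (U) they coincide inside a block that is a single component.
So they form a set of width $2t$, and it remains to count patterns.

We need two simple lemmas.
The first is a form of the criterion of \citet{WS91}, and appears for two components in \citet{KMRW26}.

\begin{lemma}\label{lem:pump}
Let $S,T$ be disjoint sets of states and $z$ a word.
Suppose that every state of $S$ has a $z$-predecessor in $S$, and every state of $T$ has a $z$-successor in $T$.
Then no path over $z$ leads from $S$ to $T$.
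\end{lemma}
\begin{proof}
Otherwise, for each $l\in[1,L]$ some path over $z^L$ is in $S$ before each of the first $l$ copies of $z$, and in $T$ after each copy from the $l$-th on.
These $L$ paths are distinct, so some two states are joined by at least $L/n^2$ paths over $z^L$.
This contradicts finite ambiguity.
\end{proof}

For a state $r$ in a block $B$, let $a(r)$ be the number of distinct sets $\{x\in B: r\xrightarrow{z}x\}$ as $z$ ranges over all words.
Let $c(r)$ be the number of distinct sets $\{x\in B: x\xrightarrow{z}r\}$.
The next lemma is a crude form of a bound of \citet{IK22}.

\begin{lemma}\label{lem:ac}
We have $a(r)c(r)\le(|B|+1)^3\,2^{|B|}$.
\end{lemma}
\begin{proof}
A set $S$ of the first kind and a set $T$ of the second kind share at most one state, since two common states would give two paths from $r$ to $r$ over one word.
For each possible union fix one pair $(S_0,T_0)$ with that union.
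Any pair $(S,T)$ is determined by $S\cup T$ together with $S\cap T_0$, $T\cap S_0$ and $S\cap T$.
Each of the last three sets has at most one element.
\end{proof}

Let $B_{\ge r}$ be the set of states of $B$ in the component of $r$ or a later one, and define $B_{\le r}$ symmetrically.
If $B$ is fine, put $\alpha(r)=2^{|B_{\ge r}|}$ and $\gamma(r)=2^{|B_{\le r}|}$.
If $B$ is coarse, put $\alpha(r)=\gamma(r)=1$.
Finally, let $\mu(p,q)=\min(a(p),c(q))$ if the blocks of $p$ and $q$ are both coarse, and $\mu(p,q)=1$ otherwise.

\subsection{Counting Patterns}

Consider nodes $u$ and $v$ whose states $p$ and $q$ lie in blocks $A=B_i$ and $C=B_j$, with $i<j$.
All positions below lie between those of $u$ and $v$.
Let $S_\tau$ be the set of $x\in A$ such that $(\tau,x)$ is reachable from $u$.
Let $T_\tau$ be the set of $y\in C$ such that $v$ is reachable from $(\tau,y)$.

For a path $\pi$ from $u$ to $v$, let $\tout(\pi)$ be its last position in $A$ and $\tin(\pi)$ its first position in $C$.
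A family of such paths is \emph{admissible} if $S_{\tout(\pi)}$ is constant on it whenever $A$ is coarse, and $T_{\tin(\pi)}$ is constant on it whenever $C$ is coarse.

\begin{lemma}\label{lem:pack}
Let $\pi_1,\dots,\pi_N$ belong to an admissible family, and let $s_l,e_l$ be positions with $s_l\le\tout(\pi_l)<\tin(\pi_l)\le e_l\le s_{l+1}$.
\begin{enumerate}
\item We have $N\le\alpha(p)\gamma(q)\mu(p,q)$.
\item If $A$ is fine, suppose that each $\pi_l$ is in the same state $x$ at $s_l$; otherwise put $x=p$.
If $C$ is fine, suppose that each $\pi_l$ is in the same state $y$ at $e_l$; otherwise put $y=q$.
Then
\[
N\le 4^b\,\frac{\alpha(p)\gamma(q)}{\alpha(x)\gamma(y)}\,\mu(p,q).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A'=A$ and $C'=C$, except that in the second item we take $A'=A_{\le x}$ if $A$ is fine, and $C'=C_{\ge y}$ if $C$ is fine.
The \emph{signature} of a position $\tau$ is the pair $(S_\tau\cap A',T_\tau\cap C')$.
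If $\tau<\tau'$ have the same signature $(S,T)$, then Lemma~\ref{lem:pump} applies to the factor between them.
So no path leads from $S$ at $\tau$ to $T$ at $\tau'$.

It follows that the positions $s_l$ have distinct signatures, since for $l<l'$ such a path would be supplied by $\pi_l$.
If $A$ is coarse, the same argument applies to the positions $\tout(\pi_l)$, and there the first entry of the signature is constant.
If $C$ is coarse, it applies to the positions $\tin(\pi_l)$, using $\pi_{l'}$, and there the second entry is constant.

If $A$ is coarse, the first entry has at most $a(p)$ possible values.
If $A$ is fine, it is a subset of $A_{\ge p}\cap A'$.
It then has at most $\alpha(p)$ values in the first item, and at most $2^b\alpha(p)/\alpha(x)$ in the second.
The second entry is symmetric, and both bounds follow.
\end{proof}

Define $\chi(\delta)=1+\sum_{h=1}^{\delta-1}\chi(h)\chi(\delta-h)$ for $\delta\ge1$.
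By induction $\chi(\delta)$ is at most $2^{\delta-1}$ times the $(\delta-1)$-th Catalan number, so $\chi(\delta)\le8^\delta$.
Put
\[
\Lambda_h=40\,t^3\,8^b\,(|B_h|+1)^9\cdot
\begin{cases}2^{|B_h|}&\text{if $B_h$ is fine,}\\ 4^{|B_h|}&\text{if $B_h$ is coarse.}\end{cases}
\]

\begin{lemma}\label{lem:count}
The number of patterns in an admissible family is at most
\[
|A|\,|C|\ \alpha(p)\gamma(q)\mu(p,q)\ \chi(j-i)\prod_{i<h<j}\Lambda_h .
\]
\end{lemma}
\begin{proof}
We use induction on $j-i$.
Attach to each path $\pi$ the interval of steps $I(\pi)=[\tout(\pi)+1,\tin(\pi)]$.
For intervals, the least number of points meeting all of them equals the largest number of disjoint ones.
So by Lemma~\ref{lem:pack} there are steps $m_1<\dots<m_N$ meeting every $I(\pi)$, with $N\le\alpha(p)\gamma(q)\mu(p,q)$.

Paths that jump directly from $A$ to $C$ have at most $|A||C|N$ patterns.
This settles the case $j=i+1$, and in general it accounts for the term $1$ in the recurrence for $\chi$.

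\emph{Choosing a window.}
Let $\pi$ be any other path of the family.
Among the indices $l$ with $m_l\in I(\pi)$, choose the one divisible by the largest power $2^\ell$ of two.
Neither $l-2^\ell$ nor $l+2^\ell$ is such an index.
Let $s=m_{l-2^\ell}$, or the position of $u$ if $l=2^\ell$.
Let $e=m_{l+2^\ell}-1$, or the position of $v$ if $l+2^\ell>N$.
Then $s\le\tout(\pi)$ and $\tin(\pi)\le e$.
For fixed $\ell$, the windows $[s,e]$ of different indices $l$ do not overlap.

If $A$ is fine, let $u'=(s,x)$ be the node of $\pi$ at position $s$; otherwise let $u'=u$ and $x=p$.
Define $v'$ and $y$ in the same way from $e$ and $C$.
If $A$ or $C$ is fine, the \emph{type} of $\pi$ is $(\ell,x,y)$.
In that case $N\le2^{4t}$, so there are at most $20t^3$ types.
If both blocks are coarse, we give all paths the same type.
By Lemma~\ref{lem:pack}, the paths of one type use at most
\begin{equation}\label{eq:windows}
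4^b\,\frac{\alpha(p)\gamma(q)}{\alpha(x)\gamma(y)}\,\mu(p,q)
\end{equation}
indices $l$.

\emph{Splitting.}
Fix the type and $l$, which determine $u'$ and $v'$.
At position $m_l-1$ or $m_l$, the path visits a node $z$ whose state $r$ lies in a block $B_h$ with $i<h<j$.
For each $h$ there are at most $2|B_h|$ choices of $z$.
The pattern of $\pi$ is the union of the patterns of its parts from $u'$ to $z$ and from $z$ to $v'$.

If $B_h$ is fine, both parts range over admissible families, and we put $\nu(r)=1$.
If $B_h$ is coarse, they do so after we fix one set on each side of $z$, which can be done in $\nu(r)=a(r)c(r)$ ways.
By induction, the number of patterns through $z$ is at most
\[
|A||C|\,\alpha(x)\gamma(y)\cdot|B_h|^2\,K_r\cdot\chi(h-i)\chi(j-h)\prod_{i<g<j,\ g\neq h}\Lambda_g,
\]
where $K_r=\nu(r)\alpha(r)\gamma(r)\mu(x,r)\mu(r,y)$.
If $B_h$ is fine, then $K_r\le2^{|B_h|+b}$.
If it is coarse, then $K_r\le(a(r)c(r))^2\le(|B_h|+1)^6\,4^{|B_h|}$ by Lemma~\ref{lem:ac}.

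Multiplying by \eqref{eq:windows} cancels $\alpha(x)\gamma(y)$.
After summing over types and over $z$, the factors attached to $B_h$ amount to at most $20t^3\cdot4^b\cdot2|B_h|^3\max_rK_r\le\Lambda_h$.
Summing over $h$ gives the remaining terms of the recurrence for $\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:narrow}]
Fix the last state $q\in B_j$ of the run.
If $j=1$ there is only one pattern.
Otherwise we split the runs into admissible families, at the cost of a factor $2^{|B|}$ for each coarse end block $B$, and apply Lemma~\ref{lem:count}.
The factors due to the two end blocks are at most $\Lambda_1\Lambda_j$.
So we obtain at most $n\,8^R\prod_{h=1}^R\Lambda_h$ sets in all.
Since $R\le3n/t$, concavity gives $\sum_h\log(|B_h|+1)=O(n\log t/t)$, and the stated bound follows.
\end{proof}

\section{Algorithms for Approximating the Value}\label{sec:algo}

We now show how to search for the best set of runs of a given width.
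Here polynomial ambiguity suffices.

\begin{theorem}\label{thm:scheme}
There is an algorithm which, given a polynomially ambiguous automaton $\P$, an integer $k\ge1$ and a rational $\eps\in(0,1/2]$, returns a number $v$ with
\[
(1-\eps)\,\val_k(\P)\le v\le\val(\P)
\]
in time $(|\P|/\eps)^{O(k)}$.
The same number can be computed in space polynomial in $|\P|$ and $\log(1/\eps)$.
\end{theorem}

Near-optimal words can be exponentially long even for $k=2$, so we cannot afford a rounding error at every letter.
We first bound their length, and then use repeated doubling.

\subsection{Bounding the Length of Witnesses}

Choose $\eta=2^{-O(|\P|)}$, with $\eta\le1/2$, such that every transition probability other than $0$ and $1$ lies in $[\eta,1-\eta]$.
An edge is \emph{lossy} if its probability is less than $1$.
The next lemma sharpens a count of runs due to \citet{DJLMPW21}.

\begin{lemma}\label{lem:sqrt}
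Over any word, the sum of $\sqrt{\P(\rho)}$ over all accepting runs $\rho$ is at most $(2n/\eta)^n$.
\end{lemma}
\begin{proof}
Keep only the nodes and edges of accepting runs.
The \emph{horizon} of a node is the last position that a path from it can reach without leaving its component.
At each node \emph{prefer} one outgoing edge: one that stays in the component and leads to a node of largest horizon, or any edge if none stays.

Suppose that a run stays in a component $K$ from position $s$ to position $e$, and takes $r$ non-preferred edges in between.
Each of the $r$ preferred alternatives extends inside $K$ up to position $e$.
We obtain $r+1$ distinct paths in $K$ from the same node, and by (U) they end in distinct states.
So $r\le|K|-1$.
Including the edges between components, a run has at most $n-1$ non-preferred edges.

At a node with several outgoing edges, all of them are lossy.
Hence a run is determined by saying which of its lossy edges (the first, the second, and so on) are non-preferred, and to which states those lead.
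A run with $m$ lossy edges has $\sqrt{\P(\rho)}\le(1-\eta/2)^m$.
The sum is therefore at most
\[
\sum_{r<n}n^r\sum_{m}\binom mr(1-\eta/2)^m\le\sum_{r<n}n^r(2/\eta)^{r+1}\le(2n/\eta)^n.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:short}
One can compute $\theta\in(0,\eta]$ and $H\ge1$, with $\log(1/\theta)$ and $H$ polynomial in $|\P|$ and $\log(1/\eps)$, such that the following holds.
Some word of length at most $2^H$ has a set $\R$ of accepting runs of width $k$, each of probability at least $\theta$, and of total probability at least $(1-\eps)\val_k(\P)$.
\end{lemma}
\begin{proof}
A shortest accepting run shows that $\val_k(\P)\ge\eta^n$.
Choose $\theta\le\eta$ with $\sqrt\theta\,(2n/\eta)^n\le\eps\eta^n/2$.
Start from a set of width $k$ and total probability at least $(1-\eps/2)\val_k(\P)$, and discard the runs of probability below $\theta$.
By Lemma~\ref{lem:sqrt} this loses at most $\eps\,\val_k(\P)/2$.

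At most $1/\theta$ runs remain, each with at most $\ln(1/\theta)/\eta$ lossy edges.
So at most $J=\ln(1/\theta)/(\eta\theta)$ steps are lossy for some remaining run.
In a stretch without such steps, runs that share a state stay together, so the tuple of the states of all runs takes at most $n^n$ values.
We delete the factor between any two positions of a stretch that have the same tuple.
This preserves the probabilities and the width.
The runs stay distinct, because two runs can only separate at a lossy step.
The resulting word has length at most $(J+1)n^n$.
\end{proof}

\subsection{An Approximation Scheme for Bounded Width}

Let $\delta$ be a power of $1/2$ of order $\eps/(H\log(1/\theta))$, and put
\[
\lambda=1-\delta,\qquad\beta=(1+\delta)^{H+1},\qquad\kappa=\lambda^{2H+1}.
\]
With a small enough constant in the choice of $\delta$, we have $\lambda\ge1-\eps$, $\beta\le2$, $\kappa\ge1/2$, and
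\begin{equation}\label{eq:delta}
\theta^{\beta-1}\kappa^{2\log(1/\theta)}\ge1-\eps .
\end{equation}

Let $\tau=(\theta/2)^4$.
Take floating-point numbers precise enough that every $c\in[\tau,2]$ has one in $[(1-\delta/2)c,\,c]$ and one in $[c,\,(1+\delta/2)c]$.
The \emph{grid} consists of $0$, $1$, these numbers $f$, and the numbers $1-f$ for $f\le1$.
It has $O(\log(1/\tau)/\delta)$ elements.
Write $\lfloor c\rfloor$ for the largest grid element not exceeding $c$.
Then
\begin{equation}\label{eq:grid}
\lfloor c\rfloor\ge\lambda c\ \text{ for }c\in[\tau,2],
\qquad
\lfloor c\rfloor\ge c^{1+\delta}\ \text{ for }c\in[\tau,1-\tau]\cup\{1\}.
\end{equation}
For the second bound, if $c\le1/2$ then $c^\delta\le1-\delta/2$.
If $c=1-g$ with $g\le1/2$, then $\lfloor c\rfloor\ge c-\delta g/2\ge c(1-\delta g)\ge c^{1+\delta}$.

\medskip\noindent\textbf{The algorithm.}
A \emph{summary} is a triple $(x,D,z)$ of a row vector, a matrix and a row vector, all indexed by $Q$.
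Each of the three has entries in the grid and at most $k$ non-zero entries.
Inequalities, powers and rounding are taken entrywise.
We add to $\Sigma$ a letter whose matrix is the identity, which does not change the value.
\begin{itemize}
\item A summary has \emph{rank $0$} if $D\le M_a$ and $z\le x(M_a-D)$ for some letter $a$.
\item It has \emph{rank $h+1$} if there are summaries $(x_1,D_1,z_1)$ and $(x_2,D_2,z_2)$ of rank $h$ with
\[
x\ge x_1,\qquad xD_1+z_1\ge x_2,\qquad D\le D_1D_2,\qquad z\le z_1D_2+z_2 .
\]
\end{itemize}
Let $\iota$ be the indicator vector of $q_{in}$.
The algorithm returns the largest value of $\sum_{q\in F}(\iota D+z)(q)$ over the summaries of rank $H$ with $x\le\iota$.

\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
There are $(|\P|/\eps)^{O(k)}$ summaries, and we compute those of each rank in turn.
Alternatively, a recursion of depth $H$ tests the rank of a summary in polynomial space.

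Every summary that has a rank admits a word $w$ such that $yM_w\ge yD+z$ for all $y\ge x$.
For rank $0$ this is immediate.
In the inductive step we have $yM_{w_1}\ge yD_1+z_1\ge x_2$, and hence
\[
yM_{w_1w_2}\ge(yD_1+z_1)D_2+z_2\ge yD+z .
\]
So $v\le\val(\P)$.

For the lower bound take $\R$ from Lemma~\ref{lem:short}, and pad the word to length $2^H$ with the identity letter.
Let $G$ be the graph formed by the runs in $\R$.
It has at most $k$ nodes at each position.

\emph{Main edges.}
For a node $u$ of $G$, let $X(u)\in[\theta,1]$ be the total probability of the paths in $G$ from the start to $u$.
The \emph{share} of an edge $e=(u,u')$ is $\sigma(e)=X(u)\P(e)/X(u')$.
The shares of the edges entering a node sum to $1$.
Along a run of $\R$, the product of the shares is at least $\theta$.

We define \emph{main} edges and numbers $m(u)\in(1/2,1]$ from left to right.
An edge $e=(u,u')$ is main if $m(u)\sigma(e)>1/2$, and then we put $m(u')=m(u)\sigma(e)$.
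At most one main edge enters $u'$.
If none does, we put $m(u')=1$.
On a path of main edges the product of the shares exceeds $1/2$, so such a path has probability at least $\theta/2$.

A run of $\R$ has at most $2\log(1/\theta)$ edges that are not main.
To see this, follow the product of the shares so far, divided by $\sqrt{m(u)}$ for the current node $u$.
This quantity starts at $1$ and ends at $\theta$ or more.
An edge $e=(u,u')$ multiplies it by $\sigma(e)\sqrt{m(u)/m(u')}$.
For a main edge this factor is at most $1$.
For any other edge it is at most $1/\sqrt2$: either a main edge enters $u'$ and $\sigma(e)<1/2$, or $m(u')=1$ and $m(u)\sigma(e)\le1/2$.

\emph{Reduced weights.}
Give an edge $e$ of $G$ the \emph{weight} $\P(e)^\beta$ if it is main, and $\kappa\,\P(e)$ otherwise.
By \eqref{eq:delta}, each $\rho\in\R$ has weight at least $(1-\eps)\P(\rho)$.
Let $Y_i$ be the vector of total weights of the paths in $G$ from the start to position $i$.
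Its entries at nodes of $G$ lie in $[\theta/2,1]$.

For an interval of positions $I=[i,j]$, let $E_I$ be the matrix of probabilities of the paths across $I$ that use only main edges.
It has at most one non-zero entry in each column.
Let $N_I$ be the matrix of total weights of the other paths of $G$ across $I$.
Then $Y_j=Y_i(E_I^\beta+N_I)$.
If $I$ is split at a position $l$ into $I_1$ and $I_2$, then
\[
E_I=E_{I_1}E_{I_2},\qquad Y_iN_I=Y_iN_{I_1}E_{I_2}^\beta+Y_lN_{I_2},
\]
and the first identity is preserved by entrywise powers.
A non-zero entry of $Y_iN_I$ is at least $(\theta/2)\cdot\kappa\theta\cdot(\theta/2)^\beta\ge\tau$, as one sees by cutting a contributing path at its last edge that is not main.

\emph{The summaries.}
For each dyadic interval $I=[i,j]$ of length $2^h$, put
\[
x_I=\lfloor\lambda^{H-h}Y_i\rfloor,\qquad
D_I=\big\lfloor E_I^{(1+\delta)^h}\big\rfloor,\qquad
z_I=\lfloor\lambda^{h-H}Y_iN_I\rfloor .
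\]
Each has at most $k$ non-zero entries, and all non-zero numbers being rounded lie in the ranges of \eqref{eq:grid}.
Therefore
\[
x_I\ge\lambda^{H-h+1}Y_i,\qquad
D_I\ge E_I^{(1+\delta)^{h+1}}\ge E_I^\beta,\qquad
z_I\ge\lambda^{h+1-H}Y_iN_I .
\]
We check that this summary has rank $h$.
If $h=0$ and $a$ is the letter read, then $D_I\le E_I\le M_a$ and $N_I\le\kappa(M_a-D_I)$.
Hence $z_I\le\lambda^{H+1}Y_i(M_a-D_I)\le x_I(M_a-D_I)$.

If $h\ge1$, let $I_1=[i,l]$ and $I_2=[l,j]$ be the halves of $I$.
Then $x_I\ge x_{I_1}$ because rounding is monotone, and
\begin{align*}
x_ID_{I_1}+z_{I_1}&\ge\lambda^{H-h+1}Y_i(E_{I_1}^\beta+N_{I_1})=\lambda^{H-h+1}Y_l\ge x_{I_2},\\
D_{I_1}D_{I_2}&\ge E_I^{(1+\delta)^h}\ge D_I,\\
z_{I_1}D_{I_2}+z_{I_2}&\ge\lambda^{h-H}\big(Y_iN_{I_1}E_{I_2}^\beta+Y_lN_{I_2}\big)\ge z_I .
\end{align*}

For $I=[0,2^H]$ we have $x_I\le\iota$ and $\iota D_I+z_I\ge\lambda Y_{2^H}$.
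So $v\ge(1-\eps)^3\val_k(\P)$, and it suffices to run the algorithm with $\eps/3$ in place of $\eps$.
\end{proof}

\begin{corollary}\label{cor:scheme}
\leavevmode
\begin{enumerate}
\item For each fixed $k$, the value of polynomially ambiguous automata of width $k$ has a fully polynomial-time approximation scheme.
\item For $j<k$, a $(k/j)$-approximation of the value of a $k$-ambiguous automaton can be computed in time $(j|\P|)^{O(j)}$.
\item The problems in Theorems~\ref{thm:hard} and~\ref{thm:binary} are in $\PSPACE$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first item is immediate, and the third follows by taking width $n$.
For the second, the $j+1$ most likely runs over a word carry at least a fraction $(j+1)/k$ of its probability.
So we apply Theorem~\ref{thm:scheme} with width $j+1$ and $\eps=1/(j+1)$.
\end{proof}

Theorem~\ref{thm:eth} shows that the exponent in the second item is optimal up to a constant factor under ETH.
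Taking $k=2j$ there shows the same for Theorem~\ref{thm:scheme}, already for $\eps=1/2$.

\subsection{Polynomial-Time Approximation for Finite Ambiguity}

\begin{theorem}\label{thm:ratio}
Fix $\eps\in(0,1)$ and $b\ge1$.
A $(4+\eps)^n$-approximation of the value of a finitely ambiguous automaton can be computed in polynomial time.
If at most $n/\log n$ states lie in components with more than $b$ states, a $(2+\eps)^n$-approximation can be computed in polynomial time.
\end{theorem}
\begin{proof}
Choose a constant $t\ge b$ so large that the $O$-term in Theorem~\ref{thm:narrow} is at most $\eps n/100$.
That theorem gives
\[
\val(\P)\le2^{\,(1+\eps/100)n+\min(n,\,2tn_b)}\ \val_{2t}(\P).
\]
Run the algorithm of Theorem~\ref{thm:scheme} with width $2t$ and error $1/2$, which loses a further factor $2$.
Once $n$ exceeds a constant, the resulting ratio is at most $(4+\eps)^n$, and it is at most $(2+\eps)^n$ if $n_b\le n/\log n$.
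For smaller $n$, run the same algorithm with width $n$ to get ratio $2$.
\end{proof}

\section*{Conclusions}

We have shown that the best polynomial-time ratio for the value of finitely ambiguous automata is $2^{\Theta(n)}$ unless $\mathbf{P}=\PSPACE$.
When almost all states lie in small components the base is exactly $2$: above it the problem is solvable in polynomial time, and below it the problem is $\PSPACE$-complete.

We have not been able to remove the condition on components.
The gap between $2$ and $4$ comes from a single place, the factor $\mu$ in Lemma~\ref{lem:count}, which charges a coarse block a second time.
Can the accepting runs of every finitely ambiguous automaton be partitioned into $(2+\eps)^n$ sets whose width depends only on $\eps$?
By Theorem~\ref{thm:scheme}, a positive answer would make $2$ the threshold for the whole class.
The optimal base over a fixed alphabet is also open.

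\end{document}
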